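# A short proof of Alexandrov's characterization of twistor spaces by skew torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov proved that a Hermitian manifold whose Bismut connection has parallel torsion and holonomy $Sp(n)U(1)$ is locally the twistor space of a positive quaternionic Kähler manifold, and globally so if it is complete. We prove the general form of his theorem directly. Two substitutions in the first Bianchi identity produce the quaternionic structure. One formula for the derivative of $J$ then gives both the isomorphism with the twistor space and the curvature of the base. The same argument covers the local and complete cases in all dimensions. We also correct an omitted exception, $\mathbb{C}P^2$, in the original holonomy statement.

## 1. The theorem

Manifolds are connected. We write $g=\langle\cdot,\cdot\rangle$ and $R(E,F)=[\nabla_E,\nabla_F]-\nabla_{[E,F]}$.

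A Riemannian manifold $(N^{4n},g')$ is *quaternionic Kähler* if it has a parallel subbundle $Q'\subset\mathfrak{so}(TN)$ locally spanned by a *quaternionic triple*, that is, anticommuting almost complex structures $I_1$, $I_2$, $I_3=I_1I_2$. For $n=1$ we orient $N$ so that $Q'=\Lambda^2_-$, and we also require $N$ to be Einstein with $W_-=0$. We call $N$ *positive* if its scalar curvature $s'$ is positive.

Give $Q'$ the norm defined by $B^2=-|B|^2\,\mathrm{Id}$. The *twistor space* $Z$ is the unit sphere bundle of $Q'$. At $z\in Z_x$, the Levi-Civita connection splits $T_zZ=T_xN\oplus z^\perp$, where $z^\perp\subset Q'_x$. Set
$$J_1(X,B)=(zX,zB),\qquad h_t=g'\oplus nt\,|\cdot|^2,\qquad t_1=\frac{2(n+2)}{s'} .$$
Define $\rho:Sp(n)U(1)\to U(2n)\times U(1)$ by $\rho(ab)=(ab,b^2)$ for $a\in Sp(n)$ and $b\in U(1)$.

**Hypothesis (H).** $(M^{2m+2},g,J)$ is almost Hermitian. A connection $\nabla$ preserves $g$, $J$ and an orthogonal $J$-invariant splitting $TM=H\oplus V$ with $V$ of real rank $2$; that is, $\mathrm{Hol}(\nabla)\subset U(m)\times U(1)$. Its torsion is a 3-form
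$$T\in \Lambda^{2,0}H^*\otimes\Lambda^{0,1}V^*\ \oplus\ \Lambda^{0,2}H^*\otimes\Lambda^{1,0}V^*, \tag{1}$$
and is non-degenerate: $T(E,\cdot)\neq0$ whenever $E\neq0$.

Alexandrov also assumes that $J$ is integrable, so that $\nabla$ is the Bismut connection. We will not use this.

**Theorem** (Alexandrov [A, Theorems 6.1 and 7.1]). *Assume* (H).

**(a)** *$\nabla T=0$, $m=2n$, and $\mathrm{Hol}(\nabla)\subset\rho(Sp(n)U(1))$.*

**(b)** *$(M,g,J)$ is locally isomorphic to the twistor space $(Z,h_{t_1},J_1)$ of a positive quaternionic Kähler manifold $N^{4n}$, namely a local leaf space of $V$.*

**(c)** *If $M$ is complete, it is globally isomorphic to $(Z,h_{t_1},J_1)$ for a compact positive quaternionic Kähler manifold $N$, the leaf space of $V$.*

**(d)** *$\mathrm{Hol}(\nabla)=\rho(Sp(n)U(1))$ unless $N$ is locally symmetric of rank greater than one or locally homothetic to $\mathbb{C}P^2$.*

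The exception $\mathbb{C}P^2$ is missing from Theorem 7.1 in the arXiv version of [A]. Section 6 shows that it is necessary. Section 7 deduces the formulation given in the abstract.

## 2. Earlier proofs and what is new

Reversing $J$ on $V$ turns (H) into a condition on a nearly Kähler manifold. The earlier proofs work in that setting and start from Kirichenko's theorem [K] that the torsion is then parallel.

- **Complete case.** Belgun and Moroianu [BM] treated dimension six, and Nagy [N1] treated all dimensions. Nagy derives the required type of the torsion from the nearly Kähler condition. He then constructs a Kähler–Einstein metric and a complex contact structure, and applies LeBrun's theorem [L]. His classification [N2] gives another route, through Berger's holonomy theorem. Alexandrov deduces (c) from the results of Belgun–Moroianu and Nagy.
- **Local case.** This is due to Alexandrov [A]. There are two later treatments, based on the submersion theory of Cleyton, Moroianu and Semmelmann [CMS]. Moroianu and Schwahn [MS, Theorem 5.1] treat $n=1$. Stecker [S, Theorem 4.5] constructs the quaternionic Kähler quotient. His theorem takes the identity $A_U^2=-\lambda^2|U|^2\,\mathrm{Id}$ of Lemma 1 below as a hypothesis, and does not assert the isomorphism with the twistor space.

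The contribution of this note is the proof. It makes the following replacements.

| Step | In [A] | Here |
|---|---|---|
| $\nabla T=0$ | Kirichenko's theorem | Bianchi identity on $(X,Y,U)$ |
| Quaternion relations | Normal form of $T$ and a contracted curvature identity | Bianchi identity on $(U,JU,X)$ and one commutator |
| Isomorphism with $Z$ | Omitted as "straightforward (but somewhat long)" | Formula (6) |
| Curvature of $N$ | Decomposition of the curvature into irreducible representations, and O'Neill's formulas | Derivative of (6) and one trace |
| Complete case | Belgun–Moroianu and Nagy, hence LeBrun's theorem | Reeb stability and the same map as in the local case |

Beyond elementary facts about connections, parts (a)–(c) use only the theorems of Frobenius, Killing–Hopf, Reeb and Myers. The Riemannian curvature of $M$ is never computed. For (d) we prove an exact formula for $\mathrm{Hol}(\nabla)$ in terms of $\mathrm{Hol}(N)$. We then quote the classical list of possible groups $\mathrm{Hol}(N)$, as [A] does.

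Several ingredients are borrowed:

- The map $f$ of Section 4 and the idea of using the curvature invariance of $T$ come from [A].
- Formula (5) is, up to pair symmetry, [N1, Lemma 4.1].
- The triple $J,A_U,A_{JU}$ appears in [S].
- The connection $D$ is the usual transverse Levi-Civita connection of a Riemannian foliation.
- The trace argument in Lemma 3 is the classical one for quaternionic Kähler manifolds [B, Chapter 14].
- Obtaining a fibration from simply connected compact leaves follows [N2, Proposition 4.2].

## 3. The torsion defines a quaternionic structure

Throughout, $X,Y\in H$ are called horizontal, $U,W\in V$ are called vertical, and $E,F,G$ are arbitrary. Superscripts $H$ and $V$ denote projections. We use the following fact twice.

> $(\ast)$ If $S:H\to\mathfrak{so}(H)$ is linear and $S_XY=S_YX$ for all $X,Y$, then $S=0$.

Indeed, a trilinear form that is symmetric in its first two arguments and skew in its last two vanishes.

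Put $A_UX=T(U,X)$. Condition (1) says that $A_U\in\mathfrak{so}(H)$ and
$$T(V,V)=0,\qquad T(H,H)\subset V,\qquad \langle T(X,Y),U\rangle=\langle A_UX,Y\rangle, \tag{2}$$
$$A_{JU}=JA_U=-A_UJ. \tag{3}$$
Since $g$, $J$ and the splitting are parallel, $\nabla_ET$ and $\nabla_EA$ satisfy the same relations.

For $U\ne0$ the vectors $U,JU$ span $V$, so $A_UX=0$ implies $T(X,\cdot)=0$. Non-degeneracy therefore gives that $H\neq0$ and that $A_U$ is invertible for $U\neq0$.

By (2), the parallel distribution $V$ is integrable, and $\nabla$ restricts to the Levi-Civita connection on each leaf.

**Lemma 1.** *We have $\nabla T=0$, and $A_U^2=-\lambda^2|U|^2\,\mathrm{Id}$ for a constant $\lambda>0$. The leaves of $V$ have Gauss curvature $4\lambda^2$.*

*Proof.* The first Bianchi identity [KN, Chapter III, Theorem 5.3] reads
$$\mathfrak S\,R(E,F)G=\mathfrak S\,\big((\nabla_ET)(F,G)+T(T(E,F),G)\big), \tag{4}$$
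where $\mathfrak S$ is the cyclic sum. The curvature preserves $H$ and $V$. So for $(E,F,G)=(X,Y,U)$, the vertical and horizontal parts of (4) are
$$R(X,Y)U=(\nabla_UT)(X,Y)+T(A_UX,Y)-T(A_UY,X),$$
$$R(U,X)Y-R(U,Y)X=(\nabla_YA)_UX-(\nabla_XA)_UY .$$

Take the inner product of the first equation with $U$. The left side gives zero, and the last two terms cancel because $A_U^2$ is symmetric. Hence $(\nabla_UA)_U=0$. By (3), also $(\nabla_UA)_{JU}=0$, so $\nabla_UA=0$.

The second equation and $(\ast)$ give $R(U,X)|_H+(\nabla_XA)_U=0$. The first summand commutes with $J$ and the second anticommutes with $J$, so both vanish. Thus $\nabla A=0$, that is, $\nabla T=0$.

Now let $|U|=1$. The horizontal part of (4) for $(U,JU,X)$ is
$$R(U,JU)|_H=-[A_U,A_{JU}]=2JA_U^2 . \tag{5}$$
On $V$ we have $R(U,JU)=-\kappa J$, where $\kappa$ is the Gauss curvature of the leaf. Since $A$ is parallel,
$$[R(U,JU)|_H,A_U]=A_{R(U,JU)U},\qquad\text{that is,}\qquad 4JA_U^3=-\kappa JA_U .$$
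As $A_U$ is invertible and skew, $A_U^2=-\frac\kappa4\,\mathrm{Id}$ and $\kappa>0$. Finally, $\kappa$ is constant because $A$ is parallel. ∎

Multiplying $g$ by a constant affects neither (H) nor the conclusions of the theorem. **From now on we take $\lambda=1$.**

For a unit vector $U$, Lemma 1 and (3) show that $(J|_H,A_U,A_{JU})$ is a quaternionic triple on $H$. Hence $m=2n$. The bundle it spans,
$$Q=\mathbb R\,J|_H\oplus A(V)\subset\mathfrak{so}(H),$$
is $\nabla$-parallel and closed under commutators.

Fix $p\in M$. Let $Sp(n)$ be the group of isometries of $H_p$ commuting with $Q_p$, let $Sp(1)=\exp Q_p$, and let $U(1)=\{e^{\theta J}\}$. A holonomy element $\tau$ preserves $g$, $Q$ and $J$, so $\tau|_H=ab$ with $a\in Sp(n)$ and $b\in U(1)$. It also preserves $A$, so (3) gives
$$A_{\tau U}=bA_Ub^{-1}=b^2A_U=A_{b^2U}.$$
Thus $\tau=\rho(ab)$. **This proves (a).**

## 4. The twistor map

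In this section, suppose that the leaves of $V$ are the fibres of a locally trivial bundle $\pi:M\to N$. This always holds after replacing $M$ by a foliation chart.

We identify $H$ with $\pi^*TN$ by $d\pi$. Horizontal lifts of vector fields on $N$ are called *basic*. Define a metric connection on $H$ by
$$D_EX=\nabla_EX-A_{E^V}X .$$
It preserves $Q$, because $\nabla$ does and $[A_U,Q]\subset Q$. Since $\nabla J=0$, the endomorphism $J$ of $H$ satisfies
$$\boxed{\,D_EJ=-[A_{E^V},J]=2JA_{E^V}.\,} \tag{6}$$

**Lemma 2.** *The metric $g|_H$, the connection $D$ and the bundle $Q$ are the pull-backs of a metric $g'$ on $N$, its Levi-Civita connection $\nabla'$, and a $\nabla'$-parallel bundle $Q'$.*

*Proof.* If $X$ is basic and $U$ is a vertical field, then $[U,X]$ is vertical. Hence
$$0=[U,X]^H=\big(\nabla_UX-\nabla_XU-T(U,X)\big)^H=D_UX .$$
So basic frames are $D$-parallel along the fibres. The fibres are connected, and $g|_H$ and $Q$ are $D$-parallel. They are therefore constant along each fibre in a basic frame, and descend to $g'$ and $Q'$.

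The tensor $S=D-\pi^*\nabla'$ takes values in $\mathfrak{so}(H)$, and we have just shown that $S_U=0$. For basic $X,Y$,
$$S_XY-S_YX=\nabla_XY-\nabla_YX-[X,Y]^H=T(X,Y)^H=0 .$$
By $(\ast)$, $D=\pi^*\nabla'$. Since $Q$ is $D$-parallel, $Q'$ is $\nabla'$-parallel. ∎

Let $Z$ be the unit sphere bundle of $Q'$. The section $J|_H$ of $Q=\pi^*Q'$ is the same thing as a map over $N$,
$$f:M\to Z,\qquad f(p)=J|_{H_p}.$$
By the definition of a pull-back connection, the vertical part of $df$ is $DJ$. So (6) says
$$df(X+U)=(X,\,2JA_U).$$
Now $2JA_{JU}=J(2JA_U)$ and $|2JA_U|=2|U|$. Since $\dim M=\dim Z$, it follows that
$$f:(M,g,J)\to\big(Z,\ g'\oplus\tfrac14|\cdot|^2,\ J_1\big)\ \text{ is a local isomorphism.} \tag{7}$$

**Lemma 3.** *$(N,g',Q')$ is quaternionic Kähler, also when $n=1$, and $\mathrm{Ric}'=2(n+2)g'$.*

*Proof.* Put $\Phi(X,Y)=\sum_{a=1}^3\langle I_aX,Y\rangle I_a$. This does not depend on the quaternionic triple spanning $Q'$, since any two differ by an element of $SO(3)$. Using the triple $(J,A_U,A_{JU})$ at a point $p\in M$, we get from (2)
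$$\Phi(X,Y)=\langle JX,Y\rangle J+A_{T(X,Y)} .$$

For horizontal fields $X,Y$ we have $D_XJ=D_YJ=0$ and $[X,Y]^V=-T(X,Y)$. The curvature of $D$ is the pull-back of the curvature $R'$ of $\nabla'$. Hence (6) gives
$$[R'(X,Y),J]=-D_{[X,Y]}J=-[A_{T(X,Y)},J]=-[\Phi(X,Y),J].$$
Thus, for $X,Y\in T_xN$, the endomorphism $R'(X,Y)+\Phi(X,Y)$ commutes with $f(p)$ for every $p\in\pi^{-1}(x)$. By (7), these $f(p)$ fill an open subset of the sphere $Z_x$, so they span $Q'_x$. Therefore
$$R'(X,Y)+\Phi(X,Y)\ \text{ commutes with }Q'. \tag{8}$$

It remains to take a trace. Let $(e_i)$ be an orthonormal basis of $T_xN$, and let $I=I_1$. An endomorphism commuting with $Q'$ is trace-orthogonal to $I=\frac12[I_2,I_3]$. So (8) gives $\sum_i\langle R'(X,Y)e_i,Ie_i\rangle=-4n\langle IX,Y\rangle$. By pair symmetry,
$$\sum_iR'(e_i,Ie_i)=-4nI. \tag{9}$$
The Bianchi identity for $R'$ gives $\sum_iR'(e_i,Ie_i)X=-2\sum_iR'(X,e_i)Ie_i$. Using (9) and then (8), we obtain
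$$\begin{aligned}
2n\,IX=\sum_iR'(X,e_i)Ie_i&=I\,\mathrm{Ric}'X-\sum_i[\Phi(X,e_i),I]e_i\\
&=I\,\mathrm{Ric}'X-\sum_a[I_a,I]I_aX=I\,\mathrm{Ric}'X-4IX .
\end{aligned}$$
Hence $\mathrm{Ric}'=2(n+2)g'$.

Since $I$ can be any unit element of $Q'$, equation (9) says that the curvature operator equals $2n\,\mathrm{Id}$ on $Q'$. For $n=1$, where $Q'=\Lambda^2_-$, this gives $W_-=0$. ∎

By Lemma 3, $s'=8n(n+2)>0$, so $nt_1=\frac14$. The metric in (7) is therefore $h_{t_1}$. Applied to foliation charts, **this proves (b).**

## 5. The complete case

Suppose that $M$ is complete. Since $T$ is a 3-form, $\nabla$ has the same geodesics as $g$. Since $V$ is $\nabla$-parallel, its leaves are totally geodesic and complete. They have curvature $4$ and are oriented by $J$. By the Killing–Hopf theorem, each leaf is a 2-sphere.

We use Reeb's local stability theorem [MM, §2.3] in the following form: a compact simply connected leaf $L$ has arbitrarily small saturated neighbourhoods on which the foliation is the product $(\text{ball})\times L$.

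These neighbourhoods give charts on the leaf space $N$. It is Hausdorff because distinct leaves are disjoint compact sets. So $\pi:M\to N$ is a locally trivial bundle, and Section 4 applies to all of $M$.

On each fibre, $f$ is a local diffeomorphism $S^2\to S^2$, hence a covering, hence a bijection. Thus the local isomorphism $f:M\to Z$ is bijective.

Finally, $N$ is complete, being the base of a Riemannian submersion with complete total space. It is compact by Lemma 3 and Myers' theorem. **This proves (c).**

## 6. The holonomy group

Let $\pi:M\to N$ be as in Section 4. Let $q$ be the adjoint representation of $Sp(n)Sp(1)$ on $\mathfrak{sp}(n)$; its kernel is $Sp(1)$. Define the $Sp(n)$-part of the holonomy of $N$ by
$$K=\{a\in Sp(n): q(a)\in q(\mathrm{Hol}(N))\}.$$

**Lemma 4.** $\mathrm{Hol}(\nabla)=\rho(K\cdot U(1))$.

*Proof.* By (a), $\mathrm{Hol}(\nabla)=\rho(\Gamma)$ for a subgroup $\Gamma\subset Sp(n)U(1)$. By (5), $R(U,JU)|_H=-2J$ for unit $U$. So $\Gamma$ contains $U(1)$, which is the kernel of $q$ on $Sp(n)U(1)$. It therefore suffices to show that $q(\Gamma)=q(\mathrm{Hol}(N))$.

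Let $P\subset\mathfrak{so}(H)$ be the centralizer of $Q$, a bundle with fibre $\mathfrak{sp}(n)$. Since $\nabla-D$ takes values in $Q$, the two connections induce the same connection on $P$.

Computed with $\nabla$, its holonomy is $q(\Gamma)$. Computed with $D=\pi^*\nabla'$, its holonomy is $q(\mathrm{Hol}(N))$, because the fibres are connected and so every loop in $N$ lifts to a loop in $M$. ∎

*Proof of (d).* The holonomy group of $M$ contains that of any connected open subset. By (a) and Lemma 4, it suffices to show that $K=Sp(n)$ outside the stated exceptions.

For $n\ge2$ this is the classical result of Berger and Wolf ([B, Chapters 10 and 14], [W]). A positive quaternionic Kähler manifold of dimension $4n\geq 8$ either has holonomy $Sp(n)Sp(1)$ or is locally isometric to a symmetric Wolf space. The only such Wolf space of rank one is $\mathbb HP^n$, whose holonomy is also $Sp(n)Sp(1)$.

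Let $n=1$ and $K\ne Sp(1)$. The Lie algebra $\mathfrak k$ of $K$ is then a proper subalgebra of $\Lambda^2_+\cong\mathfrak{sp}(1)$, so $\dim\mathfrak k\le1$. It contains the image of the curvature operator on $\Lambda^2_+$, which is symmetric with trace $s'/4=6$. Hence $\mathfrak k$ is a line and defines a parallel line bundle $\ell\subset\Lambda^2_+$. By (9), the full curvature operator is
$$6\,\mathrm{pr}_\ell+2\,\mathrm{pr}_{\Lambda^2_-}.$$
This operator is parallel and equals that of the Fubini–Study metric of holomorphic sectional curvature $4$. So $N$ is locally isometric to $\mathbb CP^2$. ∎

**The exception is necessary.** Take $M=SU(3)/T^2$ with a normal homogeneous metric and its canonical connection. The torsion is the 3-form $-\langle[\cdot,\cdot],\cdot\rangle$, and the holonomy lies in $T^2$.

Let $H^{1,0}$ be spanned by the root vectors $E_{12},E_{23}$, and $V^{1,0}$ by $E_{13}$. This defines an integrable $J$. Up to permutation, the only non-zero components of $T$ are $T(E_{12},E_{23},E_{31})$ and its conjugate, so (H) holds.

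The leaf space is $\mathbb CP^2$, which has rank one. But the holonomy is abelian, so it is not $\rho(Sp(1)U(1))\cong U(2)$. This agrees with the remark at the end of [A, §5].

## 7. Two other formulations

**Corollary.** *Suppose that the Bismut connection of a Hermitian manifold has parallel torsion and holonomy $\rho(Sp(n)U(1))$. Then conclusions* (b) *and* (c) *hold.*

*Proof.* We check (H). The circle $\rho(U(1))$ has weights $\pm1$ on $H\otimes\mathbb C$ and $\pm2$ on $V\otimes\mathbb C$. Three such weights sum to zero only as $\pm(1+1-2)$, so the invariant 3-form $T$ has type (1).

The common kernel of the $A_U$ is holonomy invariant, so it is $0$ or $H$. If it is $0$, then $T$ is non-degenerate by (3). If it is $H$, then $T=0$ and $M$ is locally a Riemannian product. Its holonomy algebra is then a sum of algebras acting separately on $H$ and $V$. This is impossible, because the Lie algebra of $\rho(Sp(n)U(1))$ acts faithfully on $H$ and non-trivially on $V$. ∎

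The nearly Kähler version [A, Corollary 7.7] also follows, with the same exception in its holonomy clause. Its hypotheses become (H) when $J$ is reversed on $V$. Reversing it back replaces $J_1$ by $J_2(X,B)=(zX,-zB)$.

## References

Numbered statements are cited from the arXiv versions where these are listed.

[A] B. Alexandrov, *$Sp(n)U(1)$-connections with parallel totally skew-symmetric torsion*, J. Geom. Phys. 57 (2006), 323–337; arXiv:math/0311248.

[B] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

[BM] F. Belgun and A. Moroianu, *Nearly Kähler 6-manifolds with reduced holonomy*, Ann. Global Anal. Geom. 19 (2001), 307–319.

[CMS] R. Cleyton, A. Moroianu and U. Semmelmann, *Metric connections with parallel skew-symmetric torsion*, Adv. Math. 378 (2021); arXiv:1807.00191.

[K] V. F. Kirichenko, *K-spaces of maximal rank*, Mat. Zametki 22 (1977), 465–476.

[KN] S. Kobayashi and K. Nomizu, *Foundations of Differential Geometry*, Vol. I, Interscience, 1963.

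[L] C. LeBrun, *Fano manifolds, contact structures, and quaternionic geometry*, Internat. J. Math. 6 (1995), 419–437.

[MM] I. Moerdijk and J. Mrčun, *Introduction to Foliations and Lie Groupoids*, Cambridge University Press, 2003.

[MS] A. Moroianu and P. Schwahn, *Submersion constructions for geometries with parallel skew torsion*, arXiv:2409.14421.

[N1] P.-A. Nagy, *On nearly Kähler geometry*, Ann. Global Anal. Geom. 22 (2002), 167–178; arXiv:math/0110065.

[N2] P.-A. Nagy, *Nearly Kähler geometry and Riemannian foliations*, Asian J. Math. 6 (2002), 481–504; arXiv:math/0203038.

[S] L. Stecker, *Canonical submersions in nearly Kähler geometry*, Complex Manifolds (2025), doi:10.1515/coma-2025-0016; arXiv:2211.14012.

[W] J. A. Wolf, *Complex homogeneous contact manifolds and quaternionic symmetric spaces*, J. Math. Mech. 14 (1965), 1033–1047.
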